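\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,geometry,cite,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\IZ}{\mathbb Z}
\newcommand{\IQ}{\mathbb Q}
\newcommand{\IR}{\mathbb R}
\newcommand{\IC}{\mathbb C}
\newcommand{\IP}{\mathbb P}
\newcommand{\IE}{\mathbb E}
\newcommand{\cL}{\mathcal L}
\newcommand{\bU}{\mathbf U}
\newcommand{\bV}{\mathbf V}
\newcommand{\bY}{\mathbf Y}
\newcommand{\NL}{\mathrm{NL}}
\newcommand{\im}{\mathrm{Im}\,}
\newcommand{\pf}{\noindent{\bf Proof}: }
\newcommand{\epf}{\hfill$\square$\medskip}

\begin{document}

\begin{center}
{\large\bf Noether--Lefschetz Cycles, Flux Elliptic Genera, and\\[2mm]
Weak Gravity Towers in Four Dimensions}
\end{center}
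\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We determine the modular structure of the elliptic genus of the emergent heterotic string in four-dimensional F-theory, defined through the genus-zero Gromov--Witten invariants of an elliptic four-fold with flux. Under explicit conditions on the K3 fibers, and for a gauge group of any rank, we prove that it is the sum of a weak Jacobi form of weight $-1$, derivatives of three-fold partition functions, and $E_2$ times an explicit $E_8\times E_8$ theta series. This establishes, for these heterotic strings, a conjecture of Lee, Lerche, Lockhart and Weigand. It also decides the earlier modularity criterion of Lee, Lerche and Weigand: the criterion holds if the constituent E-strings have $U(1)$ index at most four, and we give a counterexample with index five. At the level of the index, every chiral flux then yields a super-extremal tower, with charge directions dense in charge space. A strictly super-extremal sublattice is visible if and only if the rank is one and a single intersection number is non-zero.
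\end{abstract}

\tableofcontents

\section{Introduction}

String compactifications turn conjectures about quantum gravity into statements about geometry, which one can then try to prove. A prominent example is the Weak Gravity Conjecture (WGC) \cite{AMNV}. Its stronger versions ask for an infinite tower \cite{Andriolo}, or a full sublattice \cite{HRR,MSS}, of particles whose charge-to-mass ratio is at least that of an extremal black hole. In weak coupling limits of F-theory the natural candidates are the excitations of a heterotic string, obtained from a D3-brane on a shrinking rational curve $C_0$ \cite{LLW6d,LLWscalar}.

For four-dimensional $N=1$ vacua this idea was developed by Lee, Lerche and Weigand \cite{LLW}. They expressed the elliptic genus $Z_G$ of the string through the Gromov--Witten invariants of the four-fold in a flux background $G$. They conjectured criteria for a $U(1)$ flux to make $Z_G$ modular or quasi-modular, and for such fluxes they derived a super-extremal tower. Lee, Lerche, Lockhart and Weigand then conjectured that a generic flux adds derivatives of forms of weight $-2$ \cite[Conjecture 2]{LLLW1}, in line with the general conjectures of Oberdieck and Pixton \cite{OP}. They also gave a physical derivation of the corresponding anomaly equations \cite{LLLW2}. On this basis, Klaewer, Lee, Weigand and Wiesner argued that a generic flux for one $U(1)$ produces a super-extremal sublattice \cite{KLWW}.

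These tests of the WGC all rest on the modular structure of $Z_G$. To our knowledge it has so far been supported by mirror symmetry computations and by worldsheet arguments, but not proven. Here we prove it under two geometric assumptions, stated in Section \ref{sec:setup}. Our results are as follows:
\begin{enumerate}
\item $Z_G$ has the conjectured derivative structure, and its $E_2$-dependence is given in closed form (Theorem \ref{thm:main}). The gauge group may have any rank and non-abelian factors, and the flux need not be a product of divisors.
\item The quasi-modular fluxes of \cite{LLW} do give a quasi-modular genus. The modular fluxes of \cite{LLW} give a modular genus if the E-strings into which the heterotic string splits have index at most four (Corollary \ref{cor:LLW}). This bound is sharp, so the conjecture of \cite{LLW} is false in general (Proposition \ref{prop:counter}).
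\item The multiplicities are affine-linear along spectral flow orbits. This gives a super-extremal tower for every chiral flux, and a necessary and sufficient condition for a strictly super-extremal sublattice (Theorem \ref{thm:WGC}). In particular, the generic sublattice of \cite{KLWW} has no analogue in the index at higher rank.
\end{enumerate}

The method is Noether--Lefschetz theory. For K3-fibered three-folds, Maulik and Pandharipande \cite{MP} reduced curve counting to the theta series of Kudla and Millson \cite{KM}, and this was applied to the WGC in \cite{CKS}. The effect of degenerate fibers on such series was found by Greer \cite{Greer} and developed in \cite{BZ,EGT,Garcia}. The additional idea needed for four-folds is that a gauge flux is a two-cycle in the base of the K3 fibration with coefficients in the K3 lattice. It therefore pairs with the special cycles with coefficients of Funke and Millson \cite{FM}. The coefficient raises the modular weight by one, which explains the weight $-1$.

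Section \ref{sec:setup} fixes the geometry, and Section \ref{sec:main} states the structure theorem. Section \ref{sec:ex} compares it with the data of \cite{LLW} and presents the counterexample. The WGC is the subject of Section \ref{sec:WGC}, and Section \ref{sec:conc} lists what remains open. The structure theorem is proven in Appendices \ref{app:GW} and \ref{app:theta}. Appendix \ref{app:ex} verifies its hypotheses in the examples.

\section{Four-folds, fluxes and the heterotic elliptic genus}\label{sec:setup}

\subsection{Geometric assumptions}

Let $Y$ be a smooth projective Calabi--Yau four-fold with $h^{1,0}=h^{2,0}=0$, and consider
\be
f=p\circ\pi:\quad Y\ \stackrel{\pi}{\longrightarrow}\ B_3\ \stackrel{p}{\longrightarrow}\ B_2\,.
\ee
Here $B_3$ and $B_2$ are smooth and projective, $\pi$ is an elliptic fibration with fiber $\IE$ and holomorphic section $S_0$, and the general fiber of $p$ is $C_0\simeq\IP^1$. We write $\bar K=-K_{B_3}$, and $C_s=p^{-1}(s)$, $X_s=f^{-1}(s)$ for $s\in B_2$. Products on $Y$ are denoted by $\circ$. A cohomology class on $Y$ is {\it transversal} if it is annihilated by $\pi_*$ and by restriction to $S_0$. For a four-form flux this is the usual condition for a lift to F-theory. We assume throughout:

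\begin{itemize}
\item[(A1)] All fibers of $f$ are surfaces. Outside a finite set $P\subset B_2$, each is of one of two types.

Type I: $C_s\simeq\IP^1$, and $X_s$ is a K3 surface with at most ADE singularities.

Type II: $C_s=C^+\cup C^-$ is a nodal conic, and $X_s$ consists of two rational elliptic surfaces with at most ADE singularities, glued along a smooth fiber.

The Type II fibers lie over irreducible curves $\Gamma_a$, and $p^{-1}(\Gamma_a)$ has two components $E_a^\pm$, with fibers $C_a^\pm$.

\item[(A2)] The flux $G\in H^4(Y,\IQ)$ is transversal, and integrates to zero over every component of $X_s$ for $s\in P$.
\end{itemize}

The bases we have in mind are $\IP^1$-fibrations blown up along curves over the $\Gamma_a$, which are wrapped by NS5-branes in the heterotic frame. Nothing is assumed about the singularities of the fibers over $P$. The second half of (A2) follows from the first if $\pi$ is flat and $p$ contracts no matter curve, because each component of $X_s$ is then the preimage of a curve in $B_3$. For the same reason $P$ may be enlarged at will.

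\subsection{Charges and the elliptic genus}

Let $\Lambda$ be the lattice of transversal classes in $H^2(Y,\IZ)$, modulo torsion. Its rank $\nu$ is the rank of the gauge group, and we take $\nu\geq1$. It carries the even form
\be
(\lambda,\mu)=-\int_{X_s}\lambda\circ\mu\,.
\ee
This form is positive definite. Indeed, by the Hodge index theorem a class of non-positive norm is trivial on the general fiber. By (A1) it is then a pull-back from $B_3$, and so it vanishes by transversality.

Moreover, $\Lambda$ is primitive in the cohomology of the general fiber. To see this, note that a monodromy-invariant line bundle on that fiber which is trivial along $S_0$ can be rigidified there, so it descends and extends to $Y$.

A curve class $\beta$ with $\pi_*\beta=C_0$ has a level $n=S_0\circ\beta+2$ and a charge $r\in\Lambda^*\subset\Lambda_\IQ$, defined by $(r,\lambda)=\lambda\circ\beta$. Following \cite{LLW} we set
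\be
N_G(n,r)=\int_{[\overline{\mathcal M}_{0,1}(Y,\beta)]^{\rm vir}}{\rm ev}^*G\,,\qquad
Z_G(\tau,z)=\sum_{n,r}N_G(n,r)\,q^{n-1}\xi^r\,,
\ee
where $q=e^{2\pi i\tau}$, $\xi^r=e^{2\pi i(r,z)}$ and $z\in\Lambda_\IC$. We normalize derivatives by $\partial_\lambda\xi^r=(\lambda,r)\xi^r$.

For a single $U(1)$ we have $\Lambda=\IZ\sigma$, with $\sigma$ the Shioda class. Its height pairing is $b=-\pi_*(\sigma\circ\sigma)$, and $(\sigma,\sigma)=b\cdot C_0=2m$. In this case we label states and powers of $\xi$ by the integer charge $\mathfrak q=(r,\sigma)$, so that $(r,r)=\mathfrak q^2/2m$.

A Jacobi form of weight $w$ and index $\Lambda$ is a holomorphic function with period one in $\tau$ which obeys, for $\lambda,\mu\in\Lambda$,
\be\label{jacobi}
\begin{aligned}
\Phi(-1/\tau,z/\tau)&=\tau^w e^{\pi i(z,z)/\tau}\,\Phi(\tau,z)\,,\\
\Phi(\tau,z+\lambda\tau+\mu)&=q^{-(\lambda,\lambda)/2}\xi^{-\lambda}\,\Phi(\tau,z)\,.
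\end{aligned}
\ee
It is called weak, holomorphic or cuspidal if its terms $q^k\xi^r$ satisfy $k\geq0$, $2k\geq(r,r)$ or $2k>(r,r)$, respectively.

\section{Modular structure for general flux}\label{sec:main}

\subsection{The structure theorem}

Two pieces of flux data control the failure of $Z_G$ to be a Jacobi form. The first is the linear map
\be
\lambda\ \mapsto\ \gamma_\lambda=-f_*(G\circ\lambda)\ \in H^2(B_2,\IQ)\,.
\ee
Given a basis $\lambda_i$ of $\Lambda$ with dual basis $\lambda^i$, we decompose
\be\label{split}
G=G_0+\sum_i\lambda^i\circ f^*\gamma_{\lambda_i}\,,\qquad f_*(G_0\circ\lambda)=0\quad\text{for all }\lambda\in\Lambda\,.
\ee

The second is attached to the curves $\Gamma_a$. On each resolved component of a Type II fiber, the classes orthogonal to $S_0$ and $\IE$ form an $E_8$ lattice, which we take to be positive definite. Restriction gives an isometric embedding
\be
\lambda\mapsto\lambda_a=(\lambda_a^+,\lambda_a^-)\in E_8\oplus E_8\,.
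\ee
Integrating $G_0$ along $\Gamma_a$ gives a vector $g_a=(g_a^+,g_a^-)\in(E_8\oplus E_8)_\IR$, defined precisely in Appendix \ref{app:cycle}. It satisfies
\be\label{ga}
(g_a^\pm,D)=-\int_{\pi^{-1}(E_a^\pm)}G_0\circ D
\ee
for every transversal class $D\in H^2(\pi^{-1}(E_a^\pm))$. In particular $(g_a,\lambda_a)=0$ for all $\lambda\in\Lambda$. The series
\be
\vartheta_a=\sum_{\kappa\in E_8\oplus E_8}q^{\frac12(\kappa,\kappa)}e^{2\pi i(\kappa,z_a)}\,,\qquad
\vartheta_a[g_a]=\sum_{\kappa\in E_8\oplus E_8}(g_a,\kappa)\,q^{\frac12(\kappa,\kappa)}e^{2\pi i(\kappa,z_a)}
\ee
are therefore a holomorphic Jacobi form of weight 8 and a cusp form of weight 9.

\begin{theorem}\label{thm:main}
Assume (A1) and (A2). Then
\be\label{main}
Z_G=\Phi-\frac{E_2}{12\,\eta^{24}}\sum_a\vartheta_a[g_a]+\sum_i\partial_{\lambda^i}Z^{\gamma_{\lambda_i}}\,,
\ee
where $\Phi$ is a weak Jacobi form of weight $-1$ and index $\Lambda$, and $\eta^{24}\Phi$ is cuspidal. The series $Z^\gamma=\sum N^\gamma(n,r)q^{n-1}\xi^r$ is linear in $\gamma\in H^2(B_2)$ and has the form
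\be\label{Zgamma}
Z^\gamma=\Phi^\gamma-\frac{E_2}{12\,\eta^{24}}\sum_a(\gamma\cdot\Gamma_a)\,\vartheta_a\,,\qquad N^\gamma(0,0)=K_{B_2}\cdot\gamma\,,
\ee
where $\eta^{24}\Phi^\gamma$ is a holomorphic Jacobi form of weight $10$ and index $\Lambda$. If $\gamma$ is a smooth curve with smooth preimage, the $N^\gamma(n,r)$ with $r\neq0$ are the genus-zero invariants of the three-fold $f^{-1}(\gamma)$. Finally,
\be\label{low}
N_G(n,0)=0\,,\qquad N_G(1,r)=\chi_r\,,
\ee
where $\chi_r$ is the invariant with insertion $G$ of the class of charge $r$ with $\pi_*\beta=0$ and $S_0\circ\beta=1$.
\end{theorem}

The number $\chi_r$ was identified in \cite{LLW} with the chiral index of massless matter, and its equality with $N_G(1,r)$ was predicted there from duality. The $E_2$-term in (\ref{main}) is a sum of products of two E-string partition functions, as the anomaly equations of \cite{OP,LLLW2} lead one to expect.

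The proof has two steps. Proposition \ref{prop:GW} shows that $\eta^{24}Z_G$ counts the points where the two-cycle dual to $G$ meets Noether--Lefschetz divisors, each weighted by the flux through the new algebraic class. Transversality is what removes the contributions of the singular fibers. Proposition \ref{prop:theta} then identifies this count with a theta integral, up to boundary terms from the Type II fibers.

\subsection{Modular and quasi-modular $U(1)$ fluxes}

Let $\Lambda=\IZ\sigma$ and $G=\sigma\circ\pi^*F$ with $F\in H^2(B_3,\IQ)$, and put
\be
x_a=F\cdot b\cdot E_a^+\,,\qquad m_a^\pm=\tfrac12\,b\cdot C_a^\pm\,,\qquad
\theta_a^\pm=\sum_{\kappa\in E_8}q^{\frac12(\kappa,\kappa)}\xi^{(\kappa,\sigma_a^\pm)}\,.
\ee
The $m_a^\pm$ are the indices of the two E-strings, and $\gamma_\sigma=p_*(b\cdot F)$. The conjecture of \cite[Section 4.2]{LLW} says that $Z_G$ is quasi-modular if $\gamma_\sigma=0$, and modular if in addition all $x_a$ vanish.

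\begin{corollary}\label{cor:LLW}
If $\gamma_\sigma=0$, then $Z_G=\Phi+E_2\Psi$, with weak Jacobi forms $\Phi$ and $\Psi$ of index $m$ and weights $-1$ and $-3$. If moreover all $m_a^\pm\leq4$, then
\be\label{Psi}
\Psi=-\frac1{12\,\eta^{24}}\sum_a x_a\left(\frac{\theta_a^-\,\xi\partial_\xi\theta_a^+}{2m_a^+}-\frac{\theta_a^+\,\xi\partial_\xi\theta_a^-}{2m_a^-}\right),
\ee
where curves with $m_a^+m_a^-=0$ are omitted. In this range $Z_G$ is therefore modular whenever all $x_a$ vanish.
\end{corollary}

\pf The first claim is (\ref{main}) with $G=G_0$. By (\ref{ga}) we have $(g_a^\pm,\sigma_a^\pm)=\pm x_a$. The series $\vartheta_a[g_a]$ does not change if $g_a^\pm$ is averaged over the stabilizer of $\sigma_a^\pm$ in the Weyl group of $E_8$. Every dominant vector of $E_8$ of norm at most 8 is a multiple of one fundamental weight, since the shortest sum of two distinct fundamental weights has norm 10. The stabilizer thus fixes only the multiples of $\sigma_a^\pm$, and the average equals $\pm x_a\sigma_a^\pm/2m_a^\pm$. If $\sigma_a^+$ or $\sigma_a^-$ is zero, then $x_a=0$ and both averages vanish. \epf

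Note that the bracket in (\ref{Psi}) vanishes when $\sigma_a^+$ and $\sigma_a^-$ are Weyl conjugate. So $x_a\neq0$ does not force $E_2$ to appear.

\section{An example and a counterexample}\label{sec:ex}

\subsection{A model with $(m^+,m^-)=(3,1)$}

The model of \cite[Section 5]{LLW} tests the sign and normalization of (\ref{Psi}). It has $B_2=\IP^2$ and a single curve $\Gamma$, and we take $E^+$ to be the blow-up divisor. In terms of the flux parameters $c_1,c_2,c_3$ and the intersection numbers given there,
\be
\deg\gamma_\sigma=6c_1+2c_2+6c_3\,,\qquad x=6(c_1+3c_2-2c_3)\,.
\ee
For $\gamma_\sigma=0$ this gives $x=2(9c_1+11c_2)$.

The bracket in (\ref{Psi}), divided by $\eta^{24}$, is a weak Jacobi form of weight $-3$ and index 4. That space is spanned by $\varphi_{-1,2}\varphi_{-2,1}\varphi_{0,1}=\xi^3+\ldots$\,. Exactly two roots of $E_8$ have product 3 with a given vector of norm 6, so the bracket contains $q\xi^3$ with coefficient $2\cdot3/6=1$. Hence
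\be
\Psi=-\tfrac16(9c_1+11c_2)\,\varphi_{-1,2}\,\varphi_{-2,1}\,\varphi_{0,1}\,.
\ee
This is exactly the coefficient of $E_2$ that was fitted to mirror symmetry data in \cite{LLW}.

\subsection{A modular flux whose elliptic genus is not modular}\label{sec:counter}

A vector of norm 10 in $E_8$ has a stabilizer that fixes a plane. The flux can then have a component in this plane which is orthogonal to $\sigma^+$, and so is invisible to the $D$-term. We now realize this possibility.

Take $B_3=dP_2\times\IP^1$ and $B_2=\IP^1\times\IP^1$. The $(-1)$-curves of $dP_2$ form a chain $C^+,C^-,C'$, and we choose the ruling with fiber $C_0=C^++C^-$. Thus $E^\pm=C^\pm\times\IP^1$. We specify divisors by their degrees on $(C^+,C^-,C',\IP^1)$:
\be
\bar K=(1,1,1,2)\,,\qquad E^+=(-1,1,0,0)\,,\qquad H:=(1,0,0,0)\,.
\ee
Let $Y$ be a generic hypersurface
\be\label{cubic}
s_1u^3+s_2u^2v+s_3uv^2+s_4v^3+w(s_5u^2+s_6uv+s_7v^2)+w^2(s_8u+s_9v)=0
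\ee
in the $\IP^2$-bundle with $[u]=[w]-\bar K+2H$ and $[v]=[w]-\bar K+H$. This is one of the fiber types of \cite{Klevers}. The coefficients have the classes
\be\label{classes}
[s_j]=\begin{cases}2\bar K+(j-4)H\,,&j=1,\ldots,4\,,\\ \bar K+(j-6)H\,,&j=5,6,7\,,\\ (j-7)H\,,&j=8,9\,.\end{cases}
\ee
The zero section is $u=v=0$. Appendix \ref{app:ex} shows that $Y$ is smooth, has gauge group $U(1)$ and satisfies (A1), and that every transversal flux satisfies (A2).

\begin{proposition}\label{prop:counter}
On this four-fold $(m^+,m^-)=(5,2)$. The flux $G=\sigma\circ\pi^*F$ with
\be
F=(35,14,-38,-28)
\ee
has $\gamma_\sigma=0$ and $x=0$, so it is a modular flux in the sense of \cite{LLW}. Nevertheless $Z_G=\Phi+E_2\Psi$ is not a Jacobi form: the coefficient of $q^0\xi^4$ in $\Psi$ is $-7/3$.
\end{proposition}

\pf The Shioda class is $\sigma=[w]-3S_0-3\bar K$. In the ambient space we have $[u][v][w]=0$ and $[Y]=3[w]-\bar K+3H$, which gives $\pi_*[w]^2=5\bar K-6H$ on $Y$. Hence
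\be
b=9\bar K-\pi_*[w]^2=4\bar K+6H=(10,4,4,8)\,,
\ee
and $b$ restricts to $8C^++18C^-+14C'$ on $dP_2$. The products of $F\cdot b$ with $E^+$, $E^-$ and $dP_2\times{\rm pt}$ are
\be
35\cdot8-28\cdot10\,,\qquad 14\cdot8-28\cdot4\,,\qquad 8\cdot35+18\cdot14-14\cdot38\,.
\ee
All three vanish, so $\gamma_\sigma=0$ and $x=0$.

Since $[s_1]\cdot C^+=-1$, the coefficient $s_1$ vanishes on $E^+$. Over $E^+$ there is thus a further section $S'=\{v=w=0\}$, disjoint from $S_0$. The transversal class $\alpha=S'-S_0-\bar K$ restricts to a root of $E_8$. As $u\neq0$ on $S'$, we have $\sigma|_{S'}=-2\bar K-2H$. Together with (\ref{ga}) this gives
\be
\begin{aligned}
(\sigma^+,\alpha)&=(2\bar K+2H)\cdot C^+=4\,,\\
(g^+,\alpha)&=F\cdot(2\bar K+2H)\cdot E^+=35\cdot4-28\cdot4=28\,.
\end{aligned}
\ee
It follows that $\sigma^+=2\alpha+\alpha'$, where $\alpha'$ is a root orthogonal to $\alpha$. So $\alpha$ is the only root of the first $E_8$ with charge 4. The second $E_8$ has none, because $(\sigma^-,\sigma^-)=4$. The coefficient of $q\xi^4$ in $\vartheta[g]$ is therefore 28, and the claim follows from (\ref{main}). \epf

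The conjecture of \cite{LLW} is homogeneous in $F$ and does not involve flux quantization or the D3-brane tadpole. We have not imposed these conditions either.

\section{Weak Gravity Conjectures for general flux}\label{sec:WGC}

We take the physical dictionary from \cite{LLW}, and from \cite{LLWscalar} for several gauge factors. In the weak coupling limit, $N_G(n,r)\neq0$ signals a string excitation of charge $r$ and mass $M^2=8\pi T(n-1)$, where $T$ is the string tension. Its charge-to-mass ratio exceeds that of an extremal dilatonic black hole precisely when the {\it excess}
\be
\epsilon(n,r)=\tfrac12(r,r)-(n-1)
\ee
is positive. For one $U(1)$ this reads $\mathfrak q^2>4m(n-1)$. We call $(n,r)$ {\it populated} if $N_G(n,r)\neq0$. Everything below is a statement about these numbers.

Spectral flow by $\lambda\in\Lambda$ preserves $\epsilon$ and acts as
\be
(n,r)\ \mapsto\ (n,r)_\lambda=\big(n+(r,\lambda)+\tfrac12(\lambda,\lambda),\ r+\lambda\big)\,.
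\ee
By (\ref{jacobi}), it leaves invariant the coefficients of the first two terms of (\ref{main}) and those of $Z^\gamma$. The last term of (\ref{main}) has coefficients $\sum_i(\lambda^i,r)N^{\gamma_{\lambda_i}}(n,r)$. We obtain the exact rule
\be\label{flow}
N_G\big((n,r)_\lambda\big)=N_G(n,r)+N^{\gamma_\lambda}(n,r)\,.
\ee
As an illustration, the expansions in \cite{LLW} give $N_G(3,6)-N_G(1,-2)=180,\,60,\,180$ for the three basis fluxes. These numbers are proportional to $\deg\gamma_\sigma=6,\,2,\,6$, as (\ref{flow}) requires.

\begin{theorem}\label{thm:WGC}
Assume (A1) and (A2).
\begin{enumerate}
\item Suppose that some $(n,r)$ with $\epsilon>0$ is populated. This holds in particular if some $\chi_r\neq0$. Then $(n,r)_\lambda$ is populated, with the same excess, for all $\lambda\in\Lambda$ outside at most one affine hyperplane. The charge directions of this tower are dense.
\item If there are no Type II fibers and $Z_G\neq0$, such a tower exists with $\epsilon\geq(\nu+2)/24$.
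\item A finite-index sublattice of $\Lambda^*$ whose non-zero charges are all populated with $\epsilon>0$ exists if and only if
\be\label{criterion}
\Lambda=\IZ\sigma\quad\text{and}\quad K_{B_2}\cdot\gamma_\sigma\neq0\,.
\ee
In that case $\Lambda$ is such a sublattice. For $G=\sigma\circ\pi^*F$ its multiplicities are
\be
N_G(n=mk^2,\ \mathfrak q=2mk)=k\ p^*K_{B_2}\cdot b\cdot F\,,\qquad k\in\IZ\,.
\ee
\item For $\nu\geq3$ there is no such sublattice even if $\epsilon=0$ is allowed.
\end{enumerate}
\end{theorem}

\pf 1. By (\ref{flow}) the multiplicity is an affine function of $\lambda$ which is non-zero at $\lambda=0$. By (\ref{low}), $\chi_r\neq0$ gives a populated state with $n=1$ and $r\neq0$.

2. Consider a non-zero Jacobi form of weight $w$, possibly with a pole at $q=0$. The vector $h$ of its theta coefficients has weight $w-\nu/2$ in a unitary representation, and its $q$-exponents are the numbers $-\epsilon$. The function $|\eta^{\nu-2w}h|^2$ is modular invariant and subharmonic. If all terms had $\epsilon<(\nu-2w)/24$, it would tend to zero at the cusp and hence vanish.

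If all $Z^{\gamma_\lambda}$ are zero, we apply this to $Z_G$, with $w=-1$. Otherwise we apply it to a non-zero $Z^{\gamma_\lambda}$, with $w=-2$. This gives $N^{\gamma_\lambda}(n,r)\neq0$ for some $\epsilon\geq(\nu+4)/24$, and by (\ref{flow}) one of $(n,r)$ and $(n,r)_\lambda$ is populated.

3 and 4. Any finite-index sublattice meets $\Lambda$ in a sublattice of finite index. For charges $\lambda\in\Lambda$ the excess is an integer, and by Theorem \ref{thm:main} every populated state has $\epsilon\leq1$. The only candidates are thus $(0,0)_\lambda$, with $\epsilon=1$, and $(1,0)_\lambda$, with $\epsilon=0$. By (\ref{Zgamma}), (\ref{low}) and (\ref{flow}), their multiplicities are
\be
K_{B_2}\cdot\gamma_\lambda\qquad\text{and}\qquad N^{\gamma_\lambda}(1,0)\,.
\ee
Both are rational linear forms in $\lambda$. The first has trivial kernel exactly in the case (\ref{criterion}). For $\nu\geq3$ the two have a non-trivial common kernel. \epf

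For $\nu=1$, part 3 replaces the genericity assumption of \cite{KLWW} by an exact condition. The negative statements in parts 3 and 4 concern the index, in which states can cancel. They do not conflict with the worldsheet arguments for a sublattice in the full perturbative spectrum \cite{HRR,MSS}. They do show that the elliptic genus alone cannot establish the sublattice WGC for $\nu\geq3$, whatever the flux.

\section{Conclusions and Outlook}\label{sec:conc}

We have derived the modular structure of the four-dimensional heterotic elliptic genus from the geometry of the four-fold. The part of the flux along the gauge lattice $\Lambda$ produces the derivative terms. The orthogonal part produces a form of weight $-1$, whose $E_2$-dependence is fixed by one vector $g_a$ for each NS5-brane curve. The $D$-term sees only the projections of $g_a$ onto $\sigma_a^\pm$. This is why the criterion of \cite{LLW} works for small E-string index and can fail from index five on. The super-extremal tower is insensitive to this distinction.

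Several cases are not covered. Assumption (A1) excludes 7-branes on divisors that $p$ maps to curves, as well as repeated blow-ups over one curve. We have treated neither multiply wrapped strings nor the non-critical strings to which the conjecture of \cite{LLLW1} also applies. Finally, the interpretation of Theorem \ref{thm:WGC} relies on the classical weak coupling dictionary. Quantum corrections to that dictionary, and obstructions to the limit itself, are studied in \cite{KLWW,KMWW}.

It would be interesting to understand, on the heterotic worldsheet, the component of $g_a$ that is responsible for Proposition \ref{prop:counter}.

\appendix

\section{Gromov--Witten invariants as Noether--Lefschetz numbers}\label{app:GW}

For a smooth elliptic K3 fiber, let $L$ be the orthogonal complement of $S_0$ and $\IE$ in its second cohomology. We equip $L$ with minus the intersection form, denoted $(\,,)$. It is even and unimodular of signature $(18,2)$, and it contains $\Lambda$. Let $\Omega\in L_\IC$ be the period. For $v\neq0$, let $\NL(v)$ be the divisor $(v,\Omega)=0$.

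\subsection{The flux as a cycle with coefficients}\label{app:cycle}

Pull-back and the Gysin map of $S_0$ define a morphism $\IR\oplus\IR[-2]\to R\pi_*\IR$. Restriction to $S_0$ and $\pi_*$ define one in the opposite direction. The composite is triangular with unit diagonal, so
\be
R\pi_*\IR=\IR\oplus\IR[-2]\oplus\mathcal K\,,
\ee
and the transversal classes form $H^*(B_3,\mathcal K)$.

A fiber of Type I or II has no odd cohomology, and no transversal classes in degree 0 or 4. Over $U=B_2\setminus P$ we therefore have $Rp_*\mathcal K=\cL[-2]$. Here $\cL$ is a constructible sheaf, whose stalk is the transversal part of $H^2(X_s,\IR)$. By (A2), $G$ vanishes in the stalks at $P$, so it is the image of a class $g\in H^2_c(U,\cL)$. Resolving the constant sheaf by chains, we represent $g$ by a compact cycle
\be
c=\sum_jc_j\otimes g_j\,.
\ee
The $c_j$ are 2-simplices in $U$, and $g_j$ is a section of $\cL$ near $c_j$.

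Pairing with $\Lambda$ splits $\cL=\Lambda_\IR\oplus\Lambda^\perp$. Accordingly
\be\label{csplit}
c=c^\perp+\sum_i\gamma_i\otimes\lambda^i\,,
\ee
where $c^\perp$ has coefficients in $\Lambda^\perp$ and $\gamma_i$ is an ordinary cycle of class $\gamma_{\lambda_i}$. This is the decomposition (\ref{split}).

Enlarge $P$ so that the curves $\Gamma_a\cap U$ are smooth and disjoint, with equisingular fibers, and take $c$ transverse to them. At each point of $c^\perp\cap\Gamma_a$, the coefficient restricts to a vector in $(E_8\oplus E_8)_\IR$. We transport these vectors to a base point of $\Gamma_a$, add them with their intersection signs, and average over the finite monodromy group. This defines $g_a$, and (\ref{ga}) holds by construction. The monodromy fixes $\Lambda$, so neither the transport nor the average affects $\vartheta_a[g_a]$.

\subsection{A versal thickening}

We recall the periods near a semistable Type II fiber \cite{Friedman,CM}. The monodromy invariants in $L$ form $J^\perp$, where $J=\langle e_1,e_2\rangle$ is primitive and isotropic, and $J^\perp/J=E_8\oplus E_8$. Choose a splitting, with isotropic vectors $e_i^*$ such that $(e_i,e_j^*)=-\delta_{ij}$. Then
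\be\label{period}
\Omega=e_1^*+u\,e_2^*+\rho\,e_2+w+\big(\tfrac12(w,w)-u\rho\big)e_1\,,\qquad w\in(E_8\oplus E_8)_\IC\,.
\ee
The functions $u$, $w$ and $t=e^{2\pi i\rho}$ are holomorphic, and $t=0$ is a reduced equation of the Type II locus. There $u$ is the modulus of the double curve. Two sections labelled by $\kappa=(\kappa^+,\kappa^-)$ meet on the double curve if and only if $(\kappa,w)\in\IZ+u\IZ$. All values of $(u,w)$ are realized by pairs of rational elliptic surfaces.

\begin{lemma}\label{lem:thick}
Shrink $U$ to a relatively compact neighborhood of $c$. Then $U$ embeds in a complex manifold $\bU$ which retracts onto it, and $Y|_U$ extends to a family $\bY\to\bU$ with section, smooth total space and fibers of Type I or II, such that:
\begin{enumerate}
\item Let $s$ be a very general point of $\bU$, or of a divisor in $\bU$ over which the fibers are singular. Every genus-zero stable map to $X_s$ with $\pi_*\beta\in\{0,C_0\}$ has its image in a union of $S_0$ and irreducible elliptic fibers.
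\item At a general point of the Type II divisor, $(t,u,w)$ are part of a coordinate system. The general fiber over any other divisor of singular fibers has a single node.
\end{enumerate}
\end{lemma}

\pf Let $\bV\to U$ be the total space of $p_*(K_{B_3}^{-4}\oplus K_{B_3}^{-6})$. It carries the tautological family of Weierstrass surfaces. The Weierstrass model of $Y$ embeds $U$ in $\bV$, and each $X_s$ is a crepant partial resolution of the corresponding surface $W_s$.

We first show, following the method of \cite{BW}, that $\bV$ is versal for the ADE singularities of $W_s$. In Type I, the obstruction to extending a deformation of the singularities to the triple $(W_s,S_0,\IE)$ lies in $H^2(T(-\log(S_0+\IE)))$. Its dual is $H^0(\Omega^1(\log(S_0+\IE)))$, computed on the minimal resolution. This vanishes because $h^{1,0}=0$ and the two curves are independent in cohomology. In Type II we treat each component while keeping the double curve $\IE$ fixed. The obstruction space is then $H^2(T(-\log S_0)(-\IE))$, which is dual to $H^0(\Omega^1(\log S_0))=0$. In both cases the deformed surfaces are again Weierstrass models.

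Thus $\bV$ maps submersively, near $s$, to the deformation space $\mathfrak h/\mathfrak W$ of the singularities, where $\mathfrak W$ is their Weyl group. The partial resolution has a semi-universal deformation over the smooth space $\mathfrak h/\mathfrak W_0$, where $\mathfrak W_0$ is the Weyl group of the singularities left in $X_s$. It blows down to the pull-back of the family over $\mathfrak h/\mathfrak W$; see \cite{KatzMorrison}. By versality we may choose the map from $\bV$ to extend the one induced by $Y|_U$. Locally we put
\be
\bU=\bV\times_{\mathfrak h/\mathfrak W}\mathfrak h/\mathfrak W_0\,,
\ee
which is smooth and carries a family extending $Y$.

These local models are canonical. The group $\mathfrak W_0$ is the stabilizer of an ample class of $Y$. So $\bU$ is the normal branched cover of $\bV$ on which this class becomes single-valued, and $\bY$ is the small modification of the Weierstrass family on whose exceptional curves it is positive. The models therefore glue along $U$. The space $\bY$ is smooth near $Y$, because $Y$ is smooth and is cut out by a regular sequence.

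The map $\bU\to\bV$ is open and locally finite, and each fiber of $\bV\to U$ contains all Weierstrass data over $C_s$. A divisor of singular fibers thus maps to an open part of the one-nodal locus or of the Type II locus. This gives the second claim. By the local Torelli theorem, a very general Weierstrass K3 surface, smooth or one-nodal, has irreducible fibers and no section other than $S_0$. A very general Type II surface also has irreducible elliptic fibers. A genus-zero map cannot cover its double curve, so if $\pi_*\beta=C_0$ the two sections in the image must meet. For very general $w$ this forces $\kappa=0$. \epf

The sheaf $\cL$ and the lattice $\Lambda$ extend topologically to $\bU$, although $\Lambda$ is no longer algebraic there. We move $c$ by a small generic isotopy of $\bU$. It then meets the countably many divisors $\NL(v)$, and the divisors of singular fibers, transversally. The intersection points are very general on these divisors and interior to the simplices. By Lemma \ref{lem:thick} we can also arrange that near each Type II point, $c$ is a disc with $u$ and $w$ constant.

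Let $L_{k,r}$ be the set of $v\in L$ with $(v,v)=2k$ and with orthogonal projection $r$ to $\Lambda_\IQ$. Define
\be\label{NLdef}
\NL_c(k,r)=\sum_j\ \sum_{0\neq v\in L_{k,r}}(g_j,v)\ c_j\cdot\NL(v)\,,\qquad
\NL_c=\sum_{k,r}\NL_c(k,r)\,q^k\xi^r\,.
\ee
At nodal fibers we count on the local double cover, with weight $1/2$. Each coefficient is a finite sum, by the estimates in Appendix \ref{app:theta}.

\subsection{The correspondence}

We use two known results. Suppose that a class $\beta$ is algebraic at an isolated point of a one-parameter family of smooth quasi-polarized K3 surfaces. The contribution of that point to the genus-zero invariant is then the local Noether--Lefschetz multiplicity times the reduced invariant of $\beta$ \cite[proof of Theorem 1]{MP}. For primitive $\beta$, the reduced invariant is the coefficient of $q^{\beta^2/2}$ in $\eta^{-24}$ \cite{BL}. Virtual classes \cite{BF} over $\bU$ are taken in the analytic category, with values in Borel--Moore homology.

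\begin{proposition}\label{prop:GW}
We have $Z_G=\eta^{-24}\,\NL_c$ and $\chi_r=\NL_c(1,r)$.
\end{proposition}

\pf Let $d=\dim\bU$, and let $M$ be the space of unpointed genus-zero stable maps to the fibers of $\bY$ with charges $(n,r)$. The K\"ahler form of $Y$ extends to a closed form which tames the nearby fibers, so we may assume that $M\to\bU$ is proper. The virtual dimension of $M$ is $d-1$. The normal bundle of $Y$ in $\bY$ is pulled back from $U$. Hence the virtual class for $Y|_U$ is the Gysin pull-back of $[M]^{\rm vir}$.

Evaluation and integration over the universal curve give a morphism
\be
\cL[-2]\big|_M\ \longrightarrow\ Rf_*\IR\big|_M\ \longrightarrow\ \IR_M[-2]\,.
\ee
Source and target are sheaves in the same degree, so the morphism is determined by its stalks. It is therefore the map $\langle\,\cdot\,,\beta\rangle$ which evaluates a class on the curve. If $[c]\in H_c^{2d-2}(\bU,\cL)$ denotes the Gysin image of $g$, we conclude that
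\be\label{divisoreq}
N_G(n,r)=\int_{[M]^{\rm vir}}\langle[c],\beta\rangle\,.
\ee

Let $M\to\Sigma\to\bU$ be the Stein factorization. The class $\beta\in H_2(X_s)$ is constant on the fibers of $M\to\Sigma$. Let $\Sigma'\subset\Sigma$ be the open set where $\langle\,\cdot\,,\beta\rangle$ is non-zero on $\cL$. The integrand in (\ref{divisoreq}) is pulled back from $H^{2d-2}_c(\Sigma')$.

Transversal classes vanish on $S_0$ and $\IE$. By Lemma \ref{lem:thick} it follows that $\dim\Sigma'\leq d-1$, and that no component of $\Sigma'$ dominates a divisor of singular fibers. The push-forward of the virtual class to $\Sigma'$ is thus a linear combination of $(d-1)$-dimensional components. Its multiplicities can be computed on transverse discs at very general points, where the K3 fibers are smooth.

On such a fiber, the classes with charges $(n,r)$ are $\beta=S_0+n\IE-v$ with $v\in L_{k,r}$. They are primitive, and
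\be
\tfrac12\beta^2=n-1-k\,,\qquad\langle g_j,\beta\rangle=(g_j,v)\,.
\ee
By the two results quoted above, the multiplicity along $\NL(v)$ is the coefficient of $q^{n-1-k}$ in $\eta^{-24}$. Inserting this in (\ref{divisoreq}) gives the first claim.

The same argument applies to the fibral classes $\beta=\IE-v$, for which $\frac12\beta^2=-k$. A non-zero algebraic $v$ has $k\geq1$, so only $k=1$ contributes. This gives the second claim. \epf

\section{Modularity of the Noether--Lefschetz series}\label{app:theta}

\subsection{The theta form}

A vector $v\in L_\IR$ defines a holomorphic section $s_v$ of the dual Hodge bundle, with
\be
R(v)=|s_v|^2=\frac{2\,|(v,\Omega)|^2}{|(\Omega,\bar\Omega)|}\,.
\ee
The Hodge norm $\|v\|^2=(v,v)+2R(v)$ is positive definite. Let $\nabla$ and $\mathsf c$ be the Chern connection and the first Chern form of this bundle, and put
\be
\begin{aligned}
\varphi(v)&=e^{-2\pi R(v)}\big(i\,\nabla s_v\wedge\overline{\nabla s_v}+\mathsf c\big)\,,\\
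\chi(v)&=-\tfrac1{2\pi}\,e^{-2\pi R(v)}\,\im\partial\log R(v)\,,\\
\psi(v,g)&=2\,e^{-2\pi R(v)}\,\im\big(\bar s_g\nabla s_v\big)\,.
\end{aligned}
\ee
The form $\varphi(v)$ is the pull-back under $s_v$ of the Gaussian Thom form, and $e^{-\pi(v,v)}\varphi(v)$ is the Kudla--Millson form \cite{KM,Branchereau}. Direct differentiation gives
\be\label{transgress}
\varphi(v)=d\chi(v)+\delta_{\NL(v)}\quad(v\neq0)\,,\qquad
\frac{d}{d\varepsilon}\varphi(v+\varepsilon g)\Big|_{\varepsilon=0}=d\psi(v,g)\,.
\ee

For $y=\im\tau$ and $x\in L_\IC$, consider the closed two-form
\be
\Theta(\tau,x)=\sum_{v\in L}\varphi\big(\sqrt y\,(v+\im x/y)\big)\,q^{\frac12(v,v)}e^{2\pi i(v,x)}\,.
\ee
It is a Siegel theta function with characteristics for the unimodular lattice $L$. By Poisson summation it obeys (\ref{jacobi}) with index $L$ and weight $\frac12{\rm rk}\,L=10$; see \cite{KM} and \cite[Theorem 4.1]{Borcherds}.

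Let $\partial_g$ be $1/2\pi i$ times the holomorphic $x$-derivative along $g$. For $z\in\Lambda_\IC$, and for the two kinds of cycle in (\ref{csplit}), set
\be
I_\gamma=\int_\gamma\Theta(\tau,z)\,,\qquad I_{c^\perp}=\sum_j\int_{c_j}(\partial_{g_j}\Theta)(\tau,z)\,,
\ee
where now $g_j\in\Lambda^\perp$. Differentiating (\ref{jacobi}) along $g_j$ produces extra terms proportional to $(g_j,z)$ and $(g_j,\lambda)$, and these vanish. Once they are shown to converge, the two integrals therefore transform with index $\Lambda$ and with weights 10 and 11.

\subsection{Boundary terms}

For an ordinary cycle $\gamma$, we define $\NL_\gamma$ by (\ref{NLdef}) without the factor $(g_j,v)$, and add the constant term $K_{B_2}\cdot\gamma$. For holomorphic curves $\gamma$, the boundary term below is the one found in \cite{Garcia}. We need it also for cycles with coefficients, so we give the computation.

\begin{proposition}\label{prop:theta}
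The integrals converge, and
\be\label{Iformula}
I_\gamma=\NL_\gamma+\frac1{4\pi y}\sum_a(\gamma\cdot\Gamma_a)\,\vartheta_a\,,\qquad
I_{c^\perp}=\NL_{c^\perp}+\frac1{4\pi y}\sum_a\vartheta_a[g_a]\,.
\ee
Moreover, $\NL_\gamma(k,r)=0$ for $2k<(r,r)$, and $\NL_{c^\perp}(k,r)=0$ for $2k\leq(r,r)$.
\end{proposition}

\pf Put $\zeta=\im z/y\in\Lambda_\IR$. Away from the Type II points, all lattice sums converge locally uniformly, since they are Gaussian in the Hodge norm. Locally only finitely many $v\in L_{k,r}$ have $R(v)=0$. Near a nodal point the same holds on a double cover. It remains to study the Type II discs.

\medskip\noindent{\it Estimates on a disc.} By (\ref{period}) we have $|(\Omega,\bar\Omega)|=4h\,\im u$, where $h=\im\rho+{\rm const}$. Write $\rho_1={\rm Re}\,\rho$. The vectors $\zeta$ and $g_j$ are monodromy invariant and so lie in $J^\perp_\IR$.

If $v\notin J^\perp$, then $|(v+\zeta,e_i)|\geq1$ for some $i$, while $\|e_i\|^2=O(1/h)$. Hence $\|v+\zeta\|^2$ is at least a constant times $h$. The Hodge norm degenerates only polynomially in $h$, so the sum over all such $v$ is exponentially small. For fixed $k$ and large $h$, these vectors also have $R(v)>0$.

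If $v\in J^\perp$ has image $\kappa\in E_8\oplus E_8$, then $(v,v)$, $(v,z)$ and $(v,g_j)$ depend only on $\kappa$. The number $(v,\Omega)$ is constant on the disc, and it is non-zero for $v\neq0$ because $w$ is very general. In a unitary frame, $s=s_{\sqrt y(v+\zeta)}$ satisfies
\be
s=\frac{\sqrt y\,(v+\zeta,\Omega)}{\sqrt{2h\,\im u}}\,,\qquad\nabla s=\frac{i\,d\rho}{2h}\,s\,,\qquad
\mathsf c=-\frac{d\rho_1\wedge dh}{4\pi h^2}\,.
\ee
It follows that
\be
\varphi=e^{-2\pi|s|^2}\Big(\frac{|s|^2}2-\frac1{4\pi}\Big)\frac{d\rho_1\wedge dh}{h^2}\,,\qquad
\chi=-e^{-2\pi|s|^2}\,\frac{d\rho_1}{4\pi h}\,,
\ee
and that $\psi$ is odd in $s$.

For fixed $\kappa$, the variable $s$ runs over a translate of a lattice in $\IC$ of covolume $y/2h$. By Poisson summation we may replace the sum by $(2h/y)\int d^2s$, with an exponentially small error. Since $\int e^{-2\pi|s|^2}d^2s=\frac12$ and $\int|s|^2e^{-2\pi|s|^2}d^2s=\frac1{4\pi}$, we find for $h\to\infty$
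\be\label{limits}
\sum\varphi\ \to\ 0\,,\qquad\sum\psi\ \to\ 0\,,\qquad\sum\chi\ \to\ -\frac{d\rho_1}{4\pi y}\,.
\ee
The decay of $\sum\varphi$, and of its derivative along $g_j$, is exponential. So the integrals converge. Omitting a single term with $s=0$ does not affect the last limit.

\medskip\noindent{\it Fourier coefficients.} The coefficient of $q^k\xi^r$ in $I_{c^\perp}$ is
\be\label{coef}
\sum_j\int_{c_j}\ \sum_{v\in L_{k,r}}(g_j,v)\,\varphi\big(\sqrt y\,(v+\zeta)\big)\,,
\ee
plus a term in which $\partial_{g_j}$ acts on $\varphi$. By (\ref{transgress}) that term is exact, with a primitive linear in $g_j$. Its integral vanishes, because $c^\perp$ is a cycle and $\sum\psi\to0$. For the same reason (\ref{coef}) is independent of $\zeta$. The corresponding statements for $I_\gamma$ hold without the factor $(g_j,v)$.

Now set $\zeta=0$ and apply Stokes' theorem to the first identity in (\ref{transgress}). The delta functions give (\ref{NLdef}). The boundary circle around a positively oriented Type II point is traversed from $\rho_1=1$ to $\rho_1=0$. By (\ref{limits}) it contributes $1/4\pi y$ for each $\kappa$, multiplied by $(g_j,\kappa)$ in the case of $c^\perp$.

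The vector $v=0$ contributes $\int_\gamma\mathsf c$ to $I_\gamma$. Local generators of the Hodge bundle have at most logarithmically growing norm, so this integral is the degree of the dual Hodge bundle on $\gamma$. On $U$ the Hodge bundle is $f_*K_{Y/B_2}=K_{B_2}^{-1}$, and the degree is $K_{B_2}\cdot\gamma$. This proves (\ref{Iformula}).

Finally, let $2k\leq(r,r)$ and evaluate (\ref{coef}) at $\zeta=-r$ instead. The boundary terms are unchanged. Each vector $v-r$ has non-positive square, so $R(v-r)>0$ everywhere unless $v=r$. Hence there are no delta functions. The term $v=r$ can occur only if $2k=(r,r)$, and it has $(g_j,v)=0$. This gives the vanishing statements. \epf

\subsection{Proof of Theorem \ref{thm:main}}

The function $\hat E_2=E_2-3/\pi y$ transforms with weight two. By (\ref{Iformula}),
\be
\NL_{c^\perp}+\frac{E_2}{12}\sum_a\vartheta_a[g_a]=I_{c^\perp}+\frac{\hat E_2}{12}\sum_a\vartheta_a[g_a]\,.
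\ee
The right side is smooth and transforms with weight 11. The left side is its Fourier series, whose coefficients are constant and supported on $2k>(r,r)$. This is therefore a cusp form, which we call $\eta^{24}\Phi$. The same argument for $\gamma$ gives (\ref{Zgamma}), with $Z^\gamma=\eta^{-24}\,\NL_\gamma$.

By (\ref{csplit}) we have $\NL_c=\NL_{c^\perp}+\sum_i\partial_{\lambda^i}\NL_{\gamma_i}$, so Proposition \ref{prop:GW} gives (\ref{main}). Applied to the cycle $\gamma\otimes\lambda$, it also gives
\be
N_{\lambda\circ f^*\gamma}(n,r)=(\lambda,r)\,N^\gamma(n,r)\,.
\ee
Together with spectral flow, this shows that $Z^\gamma$ depends only on the class of $\gamma$. By base change and the divisor equation, it also identifies $N^\gamma(n,r)$ for $r\neq0$ with the invariants of $f^{-1}(\gamma)$.

For $r=0$ the vectors $v$ and $-v$ cancel in (\ref{NLdef}), so $N_G(n,0)=0$. Since $\NL_c(k,r)=0$ for $k\leq0$, we have $N_G(1,r)=\NL_c(1,r)=\chi_r$. \epf

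\section{Details of the four-folds of Section \ref{sec:ex}}\label{app:ex}

Consider first the hypersurface (\ref{cubic}). It is anti-canonical in a smooth toric five-fold. All classes in (\ref{classes}) are nef, and hence globally generated, except for $[s_1]=E^++(0,1,2,4)$. So $s_1=\epsilon\,s_1'$, where $\epsilon$ is the equation of $E^+$ and $[s_1']$ is nef.

\medskip\noindent{\it Smoothness.} The class $H$ is the fiber of a morphism to $\IP^1$, so generic $s_8$ and $s_9$ have no common zero. Thus $\pi$ is flat, and $S_0$ is a holomorphic section through smooth points of the fibers. The only other base locus of the linear system is $S'$. A singular point on $S'$ requires $s_2=s_5=0$. On $E^+$ both sections are pulled back from the factor $\IP^1$, and generically they have no common zero. By Bertini's theorem, $Y$ and $\pi^{-1}(E^+)$ are smooth.

\medskip\noindent{\it Assumption (A1).} Over a general point of $\Gamma$, the double curve is a general cubic through two given points. It is smooth, and so are the two components, again by Bertini's theorem.

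On a smooth fiber of $p$, the coefficients restrict to arbitrary polynomials of degrees $(1,2,3,4,1,2,3,1,2)$. Blow up the $\IP^2$-bundle over this fiber along $S_0$. On the resulting smooth toric three-fold, the linear system is positive on all invariant curves and hence very ample. Its members with singularities worse than one node have codimension at least two. For generic coefficients they occur over only finitely many points of $B_2$.

\medskip\noindent{\it Assumption (A2).} Reducible cubics have codimension two, both in the system (\ref{cubic}) and in its subsystem $s_1=0$. Generically none occurs over the curve $E^+\cap E^-$, so no $C^\pm$ is a matter curve. On a smooth fiber of $p$, the cubics at two distinct points vary independently. Reducibility along the whole fiber thus has codimension at least four, and does not occur over the surface $B_2$.

\medskip\noindent{\it Gauge group.} By the same count there are no reducible fibers over divisors of $B_3$. By the Lefschetz theorem for generic hypersurfaces in a torus \cite{DK}, the open part of $Y$ has the same $H^2$ as the torus, which contains no classes of weight two. Hence $H^2(Y,\IQ)$ is spanned by components of the toric boundary. Those which dominate $B_3$ are $S_0$ and one irreducible residual component in each of $u=0$, $v=0$ and $w=0$. All are combinations of $[w]$, $S_0$ and pull-backs, so $\nu=1$. The class $\sigma$ generates $\Lambda$, because a vector of norm 10 in $E_8$ is primitive.

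\medskip
For the model of \cite{LLW}, the fiber is a hypersurface in ${\rm Bl}_1\IP^2_{112}$ with holomorphic zero section $u=0$. All coefficient classes are nef, and the non-constant ones have positive degree on $C_0$. The hypersurface avoids the singular locus of the ambient space. Over $C_0$, the linear system is an immersion away from that locus, as one checks at the torus fixed points. The arguments for (A1) and (A2) then apply unchanged.

\end{document}
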